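\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\disk}[1]{{\mathopen{]}#1\mathclose{[}}}

\begin{document}
\title{Effective Chabauty--Kim via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

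\begin{abstract}
Balakrishnan and Dogra bounded the number of rational points on a curve whose
Mordell--Weil rank equals its genus, under hypotheses which make the
Chabauty--Kim method succeed in depth 2. We give a short proof of their theorem,
in which a single Wronskian replaces the differential operators constructed on
the individual residue disks. The same argument covers the general and the
hyperelliptic case, and gives a smaller bound in both.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X/\Q$ be a smooth projective curve of genus $g>1$, whose Jacobian $J$ has
Mordell--Weil rank $r$. When $r<g$, the method of Chabauty \cite{Cha} places
$X(\Q)$ among the zeroes of a $p$-adic abelian integral. Coleman \cite{Col}
counted these zeroes, and found that $\#X(\Q)\leq \#X(\F_p)+2g-2$ for every prime
$p>2g$ of good reduction. Kim's nonabelian generalisation \cite{Kim05,Kim09}
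reaches curves of larger rank, at the cost of replacing abelian integrals by
iterated ones.

The subject of this paper is the analogue of Coleman's count in depth 2, which
was first carried out by Balakrishnan and Dogra \cite{BD19}. To state it, we fix
a prime $p$ of good reduction and, as always in Kim's method, a basepoint
$b\in X(\Q)$. Let $T_0$ be the set of primes of bad reduction, let
$T=T_0\cup\{p\}$, and let $G_T$ be the Galois group of the maximal extension of
$\Q$ unramified outside $T$. Writing $c$ for complex conjugation, put
\[
\rho_f(J):=\rk\NS(J)+\rk\NS(J_{\overline{\Q}})^{c=-1}.
\]
The hypotheses of \cite{BD19} are the following.
\begin{itemize}
\item Condition A: $r=g$ and $\rho_f(J)>1$.
\item Condition B: $r=g$ and
$H^1_f(G_T,H^2_{\text{\'et}}((X\times X)_{\overline{\Q}},\Q_p(1)))=0$.
\end{itemize}
For $v\in T_0$, let $n_v$ be the number of values taken on $X(\Q_v)$ by the depth
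2 Kummer map $j_{2,v}$, which is recalled in the next section.

\begin{Theorem}\label{main}
Suppose that $p\geq 3$ and that $X$ satisfies Condition A or Condition B. Then
\begin{equation}\label{eq:main}
\#X(\Q)\leq \frac{p-1}{p-2}\Bigl(\prod_{v\in T_0}n_v\Bigr)
\bigl((g+1)\#X(\F_p)+g^3+2g^2-g-2\bigr).
\end{equation}
In particular, with $\kappa_p=1+\frac{p-1}{p-2}\frac{1}{\log p}$, the following
hold.
\begin{enumerate}
\item $\#X(\Q)<\kappa_p\bigl(\prod_{v\in T_0}n_v\bigr)\#X(\F_p)
(16g^3+15g^2-16g+10)$.
\item If $X$ is hyperelliptic, with scheme of Weierstrass points $W$, then
\[
\#X(\Q)<\kappa_p\Bigl(\prod_{v\in T_0}n_v\Bigr)
\bigl((2g+2)\#X(\F_p)+2g\#W(\F_p)+8g^3+64g^2+20g+16\bigr).
\]
\end{enumerate}
\end{Theorem}

Parts (1) and (2) make up \cite[Theorem 1.1]{BD19}, where (2) carries the extra
hypothesis $p\neq 2g+1$. Inequality \eqref{eq:main} shows that a bound of the
shape (2), in which the cubic term is not multiplied by $\#X(\F_p)$, does not
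require $X$ to be hyperelliptic. For hyperelliptic curves it has the following
consequence, to be compared with \cite[Corollary 1.2]{BD19}.

\begin{Corollary}\label{cor}
If $X$ is hyperelliptic and the hypotheses of Theorem \ref{main} hold with $p=3$,
then $\#X(\Q)\leq(2g^3+4g^2+14g+12)\prod_{v\in T_0}n_v$.
\end{Corollary}

As in \cite{BD19}, we take from the literature the existence of functions
vanishing on the rational points, and the problem is to count their zeroes. Our
count applies in any depth. It depends only on the rank of the unipotent
connection from which the function arises (see Definition \ref{def}).

\begin{Theorem}\label{zeroes}
Let $p\geq3$, and let $G$ be a nonzero Coleman function on $X$ of rank at most
$n$. Then the number of zeroes of $G$ in $X(\Q_p)$ is at most
\[
\frac{p-1}{p-2}\bigl((n-1)\#X(\F_p)+n(n-1)(g-1)\bigr).
\]
\end{Theorem}

Before outlining the proof, we describe the earlier ones. Coleman compares the
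zeroes of $\int\omega$ on each residue disk with those of $\omega$, of which there
are $2g-2$ altogether. Balakrishnan and Dogra replace $d$ by a differential
operator which makes $G$ algebraic and is `nice' on the disk, meaning that its
coefficients are integral and the leading one is a unit. They follow the Newton
polygon of $G$ through such an operator, build one from determinants of
derivatives whose orders depend on the disk, and estimate the poles of the result.
Part (2) needs two more operators, for the Weierstrass and non-Weierstrass disks.
Betts \cite[\S5]{Bet} extends the method of nice operators to all depths, and
improves the cubic in (1) to $16g^3-12g+4$; this bound does not imply (2). His
version is the one used in later work such as \cite{LLM,DP}.

We stay closer to Coleman's argument, with a Wronskian in the role of $\omega$.
In depth 2 one has $dG=\eta+\sum_{i=1}^g\omega_i\int\eta_i$, where
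$\omega_1,\ldots,\omega_g$ is a basis of holomorphic differentials and
$\eta,\eta_i$ are meromorphic. In the Wronskian of the $g+2$ functions
\[
1,\quad \textstyle\int\omega_1,\quad\ldots,\quad\int\omega_g,\quad G,
\]
the integrals therefore cancel. What remains is a holomorphic pluricanonical form,
so its degree is known and there are no poles to estimate. (Should the functions
be linearly dependent, one uses fewer of them.) This is done invariantly in
Section \ref{sec:global}. In Section \ref{sec:local} we show that the zeroes of a
Wronskian control those of any linear combination of its entries. No operator has
to be made nice, because the integrality we need follows from the convergence of
the entries on the whole residue disk.

This last principle, and its proof by factoring a differential operator, are due
to Dwork and Robba \cite{DR}; see also B\'ezivin \cite{Bez} for related
inequalities between $p$-adic Wronskians. The use of Wronskians to count zeroes is
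familiar over the real and complex numbers \cite{VP}. Our degree computation is
the classical one for Weierstrass points, which St\"ohr and Voloch \cite{SV} used
to count points over finite fields. The cancellation of the integrals is the
mechanism of \cite[\S4]{BD19}, and the saving from $2g$ differentials to $g$ is
already reflected in the bound of \cite{Bet}. The contribution of this paper is
the estimate of Proposition \ref{local} and its combination with the degree
computation.

\section{Chabauty--Kim functions at depth 2}\label{sec:CK}

This section collects the results we quote. None of them gives a bound on the
number of zeroes of a function.

Let $U_2$ be the maximal 2-step unipotent quotient of the $\Q_p$-unipotent \'etale
fundamental group of $(X_{\overline{\Q}},b)$. Its abelianisation is
$V=T_pJ\otimes\Q_p$. Sending a point to its torsor of paths from $b$ defines maps
\[
j_2:X(\Q)\to H^1(G_T,U_2),\qquad j_{2,v}:X(\Q_v)\to H^1(G_{\Q_v},U_2).
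\]
The map $j_{2,v}$ is trivial for $v\notin T$, takes crystalline values for $v=p$
\cite{Kim09}, and has finite image for $v\in T_0$ \cite{KT}. For a collection of
local conditions $\alpha=(\alpha_v)\in\prod_{v\in T_0}j_{2,v}(X(\Q_v))$, put
\[
X(\Q)_\alpha:=\{x\in X(\Q): j_{2,v}(x)=\alpha_v\text{ for all }v\in T_0\}.
\]
Then $X(\Q)$ is the union of these $\prod_{v\in T_0}n_v$ sets.

\subsection{Coleman functions at $p$}
All bundles below are on the projective curve $X_{\Q_p}$. For $z\in X(\F_p)$, let
$\disk{z}$ be the residue disk of $z$. Choose a rational function $t$ such that
$p$ and $t$ generate the maximal ideal at $z$ of the smooth model over $\Z_p$.
Then $t$ identifies $\disk{z}$ with the open unit disk, and its $\Q_p$-points with
$p\Z_p$.

A vector bundle with connection $(\cE,\nabla)$ is \emph{trivial} if it is a direct
sum of copies of $(\cO,d)$, and \emph{unipotent} if it is an iterated extension of
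such. Subconnections and quotients of unipotent connections are unipotent. A
unipotent connection has trivial determinant. It also has a basis of horizontal
sections on each $\disk{z}$, since analytic functions on an open disk have
primitives.

As $z$ varies, the spaces of horizontal maps $\cE|_{\disk{z}}\to\cO_{\disk{z}}$
are identified with one another, linearly and functorially in $\cE$, by Besser's
analytic continuation along Frobenius \cite{Bes}. We call a family
$\lambda=(\lambda_z)_{z\in X(\F_p)}$ of such maps \emph{compatible} if its members
correspond under these identifications. We need only the following consequence of
functoriality.
\begin{itemize}
\item[$(*)$] A compatible family restricts to a compatible family on any
subconnection $\cF\subset\cE$. If one $\lambda_z$ vanishes on $\cF$, then they all
do, and they descend to a compatible family on $\cE/\cF$.
\end{itemize}

\begin{Definition}\label{def}
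Let $\cE$ be a unipotent connection, $s$ a global section of $\cE$, and $\lambda$
a compatible family. The \emph{Coleman function} defined by $(\cE,s,\lambda)$ is
the function $G$ equal to $\lambda_z(s)$ on each $\disk{z}$. We say that $G$ has
\emph{rank at most $n$} if it is defined by some triple with $\rk\cE\leq n$. It
has \emph{weight at most 2} if it is defined by some triple admitting a filtration
by subconnections
\[
\cE=\cE^0\supset\cE^1\supset\cE^2\supset\cE^3=0
\]
in which every $\cE^i/\cE^{i+1}$ is trivial.
\end{Definition}

Up to replacing $\cE$ by its dual, these are the Coleman functions of \cite{Bes}
and the weights of \cite[\S4.1]{Bet}. In coordinates, functions of weight at most
2 are combinations of double integrals, single integrals and rational functions
\cite[Lemma 4.1.13]{Bet}. The next proposition is thus a coordinate-free version
of the result from \cite{BD21} with which \cite{BD19} begins.

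\begin{Proposition}[\cite{BD21,Bet}]\label{input}
Suppose that $X$ satisfies Condition A or Condition B. Then each nonempty
$X(\Q)_\alpha$ lies in the zero set of a nonzero Coleman function of weight at
most 2.
\end{Proposition}

\begin{proof}
We combine two published statements. The first is that $U_2$ has a
Galois-equivariant quotient $U$ which is a central extension of $V$ by a
representation $Z$ with
\begin{equation}\label{eq:dim}
\dim H^1_f(G_T,Z)<\dim H^1_f(G_{\Q_p},Z).
\end{equation}
Under Condition A, $Z$ is the Artin--Tate part of $[U_2,U_2]$, and the two sides
differ by $\rho_f(J)-1$ \cite[proof of Proposition 2.2]{BD21}. Under Condition B,
$Z=[U_2,U_2]$, and they differ by at least $g(g-1)$
\cite[proofs of Lemmas 2.4 and 2.5]{BD21}.

For the second, let $x_0\in X(\Q)$. Let $S$ be the set of global classes in
$H^1(G_T,U)$ which are crystalline at $p$, agree with the class of $x_0$ at every
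other prime, and map into $J(\Q)\otimes\Q_p\subset H^1(G_T,V)$. Suppose that
\begin{equation}\label{eq:hilb}
\binom{r+2}{2}+\dim H^1_f(G_T,Z)<\binom{g+2}{2}+\dim H^1_f(G_{\Q_p},Z).
\end{equation}
Then some nonzero Coleman function of weight at most 2 vanishes at all points of
$X(\Q_p)$ whose class is the localisation of an element of $S$. This is the case
$m=2$ of \cite[Theorem 6.2.1 A)]{Bet}, in the form of \cite[\S6.3]{Bet} which uses
the Mordell--Weil rank. We have applied it to the reduction type of $x_0$, whose
local condition at each prime other than $p$ is a single point
\cite[Lemma 6.1.1]{Bet}. That theorem is a dimension count for functions on Selmer
varieties, and is independent of the bounds on zeroes in \cite[\S5]{Bet}.

Since $r=g$, \eqref{eq:dim} gives \eqref{eq:hilb}. If we take
$x_0\in X(\Q)_\alpha$, then the class of every point of $X(\Q)_\alpha$ lies in
$S$, and the proposition follows.
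\end{proof}

\subsection{Proof of Corollary \ref{cor}}
The reduction of $X$ modulo 3 is again hyperelliptic, so it is a double cover of
$\mathbb{P}^1_{\F_3}$ and $\#X(\F_3)\leq 8$. Substituting this in \eqref{eq:main}
gives the corollary.

\section{Bounding the number of zeroes via a Wronskian}\label{sec:local}

Let $\cA\subset\Q_p[\![t]\!]$ be the ring of power series converging on the disk
$|t|<1$, where $|p|=1/p$, and let $\cM$ be its field of fractions. Zeroes are
counted over $\C_p$ and with multiplicity. The aim of this section is the
following estimate.

\begin{Proposition}\label{local}
Let $p\geq 3$ and $f_1,\ldots,f_n\in\cA$. Suppose that the Wronskian
$\Delta=\det(f_i^{(j-1)})_{1\leq i,j\leq n}$ is nonzero and has $w<\infty$ zeroes
in $|t|<1$. Then a nonzero $\Q_p$-linear combination $G$ of the $f_i$ has at most
\[
\frac{p-1}{p-2}(n-1+w)
\]
zeroes in $|t|\leq 1/p$.
\end{Proposition}

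For $0<\tau<1$ and $f=\sum c_kt^k\in\cA$, let $|f|_\tau=\max_k|c_k|\tau^k$. This
is nondecreasing in $\tau$, and for fixed $\tau$ it extends to a nonarchimedean
absolute value on $\cM$. We abbreviate $|f|_{1/p}$ to $\|f\|$. Two standard facts
will be used.
\begin{itemize}
\item[(a)] For $f\in\cM$ we have $|f'|_\tau\leq\tau^{-1}|f|_\tau$. This is clear
on $\cA$, and extends to $\cM$ by the quotient rule.
\item[(b)] For nonzero $f=\sum c_kt^k\in\cA$, the number of zeroes in
$|t|\leq\tau$ is the largest $k$ with $|c_k|\tau^k=|f|_\tau$ \cite[IV.4]{Kob}.
\end{itemize}
Consider the ring
\[
R:=\{a\in\cM:\ \limsup_{\tau\to1}|a|_\tau\leq1\}.
\]
By (a), it is closed under differentiation and contains $u'/u$ for every nonzero
$u\in\cM$. The first lemma is a weak form of the theorem of Dwork and Robba
\cite{DR}.

\begin{Lemma}\label{DR}
For each $k\geq0$ there are $a_0,\ldots,a_{n-1}\in R$ such that
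\begin{equation}\label{eq:rel}
f_i^{(k)}=\sum_{j=0}^{n-1}a_jf_i^{(j)}\qquad(1\leq i\leq n).
\end{equation}
\end{Lemma}

\begin{proof}
We construct monic operators $L_i\in R[\frac{d}{dt}]$ of order $i$ which kill
$f_1,\ldots,f_i$. Start with $L_0=1$. Given $L_{i-1}$, put $u=L_{i-1}(f_i)$ and
\[
L_i=\Bigl(\frac{d}{dt}-\frac{u'}{u}\Bigr)L_{i-1},
\]
reading $u'/u$ as $0$ if $u=0$. The equations $L_n(f_i)=0$ give the case $k=n$,
and the cases $k<n$ are trivial. To pass from $k$ to $k+1$, differentiate
\eqref{eq:rel} and use the case $k=n$ to eliminate $f_i^{(n)}$.
\end{proof}

\begin{Lemma}\label{poles}
If $a\in R$ and $\Delta a\in\cA$, then $\|a\|\leq p^w$.
\end{Lemma}

\begin{proof}
Write $\Delta=\sum d_kt^k$, and let $1/p\leq\tau<1$. By (b), there is a $k\leq w$
with $|\Delta|_\tau=|d_k|\tau^k$, so $|\Delta|_\tau\leq|d_k|\leq p^w\|\Delta\|$.
As $\Delta a\in\cA$, we get
\[
\|\Delta\|\,\|a\|=\|\Delta a\|\leq|\Delta a|_\tau\leq p^w\|\Delta\|\,|a|_\tau .
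\]
Divide by $\|\Delta\|$ and let $\tau\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $N$ be the number of zeroes of $G=\sum c_kt^k$ in $|t|\leq1/p$, so that
$|c_N|=p^N\|G\|$ by (b). Take $k=N$ in Lemma \ref{DR}. Cramer's rule, applied to
the linear system \eqref{eq:rel}, shows that $\Delta a_j\in\cA$. Hence
$\|a_j\|\leq p^w$ by Lemma \ref{poles}. By linearity
$G^{(N)}=\sum_{j<n}a_jG^{(j)}$, and $\|G^{(j)}\|\leq p^j\|G\|$ by (a). Therefore
\[
|N!|\,p^N\|G\|=|G^{(N)}(0)|\leq\|G^{(N)}\|\leq p^{w+n-1}\|G\|.
\]
Since $|N!|\geq p^{-N/(p-1)}$, we conclude that $N-\frac{N}{p-1}\leq n-1+w$.
\end{proof}

\subsection{Example: abelian integrals}
Let $\omega$ be a nonzero holomorphic differential, and on each residue disk take
$f_1=1$ and $f_2=\int\omega$. Then $\Delta=\omega/dt$, so the numbers $w$ add up
to at most $2g-2$. Thus $\int\omega$ has at most
$\frac{p-1}{p-2}(\#X(\F_p)+2g-2)$ zeroes in $X(\Q_p)$, which is Coleman's bound up
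to the first factor. The next section repeats this argument for general $n$.

\section{Wronskians for rational points}\label{sec:global}

Let $(\cE,s,\lambda)$ be a triple defining a Coleman function $G$. For a
nonconstant rational function $x$, write $\nabla_x=\nabla/dx$, an operator on the
generic fibre of $\cE$. Let $\langle s\rangle\subset\cE$ be the subbundle whose
generic fibre is the $\Q_p(X)$-span of $s,\nabla_xs,\nabla_x^2s,\ldots$. It is the
smallest subconnection containing $s$. By $(*)$, we may replace $\cE$ by
$\langle s\rangle$ without changing $G$.

\subsection{The global Wronskian}

\begin{Lemma}\label{wronskian}
Suppose that $\cE=\langle s\rangle$ has rank $n\geq1$, and put $m=n(n-1)/2$. Then
\[
\delta:=(s\wedge\nabla_xs\wedge\cdots\wedge\nabla_x^{n-1}s)\otimes(dx)^{\otimes m}
\]
does not depend on $x$, and is a nonzero global section of
$\det\cE\otimes(\Omega^1)^{\otimes m}$. It has exactly $n(n-1)(g-1)$ zeroes.
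\end{Lemma}

\begin{proof}
If $\nabla_x^ks$ lies in the span of its $k$ predecessors, then that span is
stable under $\nabla_x$, which forces $k\geq n$. Hence $\delta\neq0$.

If $y$ is another nonconstant function, then $\nabla_y=\frac{dx}{dy}\nabla_x$. So
$\nabla_y^ks$ equals $(\frac{dx}{dy})^k\nabla_x^ks$ plus a combination of the
$\nabla_x^js$ with $j<k$. Replacing $x$ by $y$ thus multiplies the wedge product
by $(\frac{dx}{dy})^m$, and leaves $\delta$ unchanged. Taking $x$ to be a
uniformiser at any given point shows that $\delta$ is regular there. Finally,
$\det\cE$ is trivial, so the divisor of $\delta$ has degree $m(2g-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeroes}]
The bound increases with $n$, so we may assume that $\cE=\langle s\rangle$ has
rank exactly $n$. For $z\in X(\F_p)$, let $w_z$ be the number of zeroes of
$\delta$ in $\disk{z}$. Choose a horizontal basis $e_1,\ldots,e_n$ of $\cE$ on
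$\disk{z}$, and write $s=\sum f_ie_i$ with $f_i\in\cA$. Then
$\nabla_t^ks=\sum f_i^{(k)}e_i$, so on $\disk{z}$ we have
\[
\delta=\Delta\cdot(e_1\wedge\cdots\wedge e_n)\otimes(dt)^{\otimes m},
\]
where $\Delta$ is the Wronskian of the $f_i$. Hence $\Delta$ is nonzero and has
$w_z$ zeroes. In particular, the $f_i$ are linearly independent over $\Q_p$.

On this disk $G=\sum\lambda_z(e_i)f_i$, and the $\lambda_z(e_i)$ are constants.
They are not all zero, for otherwise $(*)$ would make $G$ vanish on every disk.
By Proposition \ref{local}, $G$ therefore vanishes at no more than
$\frac{p-1}{p-2}(n-1+w_z)$ of the $\Q_p$-points of $\disk{z}$. Now sum over $z$,
noting that $\sum_zw_z\leq n(n-1)(g-1)$ by Lemma \ref{wronskian}.
\end{proof}

\subsection{The rank in depth 2}

\begin{Lemma}\label{rank}
A Coleman function of weight at most 2 has rank at most $g+2$.
\end{Lemma}

\begin{proof}
Take a triple and a filtration as in Definition \ref{def}. Write the trivial
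connection $\cE^2$ as $E\otimes\cO$, with $E$ a $\Q_p$-vector space. Any one
$\lambda_z$ restricts to a linear form on $E$, with kernel $E'$, say. By $(*)$, we
may divide $\cE$ by $E'\otimes\cO$ without changing the function. So we may assume
that $\rk\cE^2\leq1$.

As $X$ is projective, every global section of a trivial connection is horizontal.
Applying this to the image of $s$ in $\cE/\cE^1$, we see that $\nabla s$ is a
global section of $\cE^1\otimes\Omega^1$. Since $\cE^1/\cE^2$ is trivial too,
\[
\nabla s\equiv\sum_{i=1}^g\epsilon_i\otimes\omega_i \pmod{\cE^2\otimes\Omega^1},
\]
where $\omega_1,\ldots,\omega_g$ is a basis of $H^0(X_{\Q_p},\Omega^1)$ and the
$\epsilon_i$ are horizontal global sections of $\cE^1/\cE^2$. Let
$\cF\subset\cE^1$ be the preimage of the subconnection spanned by the
$\epsilon_i$. It is a subconnection of rank at most $g+1$. Its generic fibre
contains $\nabla_xs$, and hence $\nabla_x^ks$ for all $k\geq1$. Thus
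$\rk\langle s\rangle\leq g+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{input} and Lemma \ref{rank}, each nonempty $X(\Q)_\alpha$ lies
in the zero set of a nonzero Coleman function of rank at most $g+2$. Theorem
\ref{zeroes} gives
\[
\#X(\Q)_\alpha\leq\frac{p-1}{p-2}\bigl((g+1)\#X(\F_p)+(g+2)(g+1)(g-1)\bigr),
\]
and summing over $\alpha$ proves \eqref{eq:main}.

It remains to compare constants. Since $\log p<p-1$, we have
$\frac{p-1}{p-2}=1+\frac{1}{p-2}<\kappa_p$. Part (2) now follows from
\eqref{eq:main} term by term. For part (1), the basepoint gives $\#X(\F_p)\geq1$,
so the last factor in \eqref{eq:main} is at most $(g^3+2g^2-1)\#X(\F_p)$. As
$g^3+2g^2-1<16g^3+15g^2-16g+10$ for $g\geq2$, the proof is complete.
\end{proof}

\begin{thebibliography}{LLM23}

\bibitem[BD19]{BD19}
J.~S. Balakrishnan and N.~Dogra, \emph{An effective Chabauty--Kim theorem},
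Compos. Math. \textbf{155} (2019), 1057--1075; arXiv:1803.10102.

\bibitem[BD21]{BD21}
J.~S. Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points II:
Generalised height functions on Selmer varieties}, Int. Math. Res. Not. IMRN
(2021), 11923--12008. Numbering as in arXiv:1705.00401.

\bibitem[Bes02]{Bes}
A.~Besser, \emph{Coleman integration using the Tannakian formalism}, Math. Ann.
\textbf{322} (2002), 19--48.

\bibitem[Bet23]{Bet}
L.~A. Betts, \emph{Weight filtrations on Selmer schemes and the effective
Chabauty--Kim method}, Compos. Math. \textbf{159} (2023), 1531--1605;
arXiv:2106.01218.

\bibitem[B\'ez13]{Bez}
J.-P. B\'ezivin, \emph{Wronskien et \'equations diff\'erentielles $p$-adiques},
Acta Arith. \textbf{158} (2013), 61--78.

\bibitem[Cha41]{Cha}
C.~Chabauty, \emph{Sur les points rationnels des courbes alg\'ebriques de genre
sup\'erieur \`a l'unit\'e}, C. R. Acad. Sci. Paris \textbf{212} (1941), 882--885.

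\bibitem[Col85]{Col}
R.~F. Coleman, \emph{Effective Chabauty}, Duke Math. J. \textbf{52} (1985),
765--770.

\bibitem[DP26]{DP}
N.~Dogra and S.~Pandit, \emph{A Buium--Coleman bound for the Zilber--Pink
conjecture for curves inside abelian varieties}, arXiv:2608.24474 (2026).

\bibitem[DR80]{DR}
B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of
homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259}
(1980), 559--577.

\bibitem[Kim05]{Kim05}
M.~Kim, \emph{The motivic fundamental group of
$\mathbb{P}^1\setminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math.
\textbf{161} (2005), 629--656.

\bibitem[Kim09]{Kim09}
M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ.
Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

\bibitem[KT08]{KT}
M.~Kim and A.~Tamagawa, \emph{The $l$-component of the unipotent Albanese map},
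Math. Ann. \textbf{340} (2008), 223--235.

\bibitem[Kob84]{Kob}
N.~Koblitz, \emph{$p$-adic numbers, $p$-adic analysis, and zeta-functions}, second
ed., Graduate Texts in Mathematics 58, Springer, 1984.

\bibitem[LLM23]{LLM}
M.~Leonhardt, M.~L\"udtke and J.~S. M\"uller, \emph{Linear and quadratic Chabauty
for affine hyperbolic curves}, Int. Math. Res. Not. IMRN (2023);
arXiv:2301.11193.

\bibitem[SV86]{SV}
K.-O. St\"ohr and J.~F. Voloch, \emph{Weierstrass points and curves over finite
fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem[VP75]{VP}
M.~Voorhoeve and A.~J. van der Poorten, \emph{Wronskian determinants and the zeros
of certain functions}, Indag. Math. \textbf{37} (1975), 417--424.

\end{thebibliography}

\end{document}
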